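\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\lgrp}{$\ell$-group}
\newcommand{\lhom}{$\ell$-ho\-mo\-mor\-phism}
\newcommand{\lidl}{$\ell$-ideal}
\newcommand{\cn}{completely normal}
\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ga}{\alpha}
\newcommand{\gf}{\varphi}
\newcommand{\gl}{\lambda}
\newcommand{\gs}{\sigma}
\newcommand{\go}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\card}{card}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newcommand{\name}{}
\newtheorem*{stat}{\name}
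\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{sclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title[Lifting closed homomorphisms]{The exact range of the lifting theorem for spectra of Abelian $\ell$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an Abelian \lgrp~$G$, write $\Idc G$ for the lattice of its principal \lidl s.
Plo\v{s}\v{c}ica and Wehrung proved that if~$G$ is countable, then every closed homomorphism from $\Idc G$ to a countable \cn\ lattice is induced by an \lhom.
They iterated this along forests whose nodes have countable height.
For chains, we remove both the well-ordering and the bound on the height.
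\begin{all}{Theorem}
Every diagram of countable \cn\ lattices and closed homomorphisms, indexed by an arbitrary chain, lifts to a diagram of countable Abelian \lgrp s.
If the chain has a least element, then the countable \lgrp\ at that element can be prescribed.
\end{all}
We then determine how far the hypotheses can be relaxed.
\begin{enumerate}[\upshape(1)]
\item
The index posets over which countable liftings always extend from lower subsets are exactly those whose principal ideals are chains with no copy of~$\go_1$.
\item
We characterize the groups~$G$ for which the lifting theorem holds with every countable target, and the countable targets for which it holds with every~$G$.
These targets are exactly the countable principal ideal lattices of real vector lattices.
\end{enumerate}
We also give a negative answer to a question of Plo\v{s}\v{c}ica and Wehrung about the lattice generated by the open intervals of a chain.
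\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Throughout the paper, lattices are distributive with zero, lattice homomorphisms preserve zero, \lgrp s are Abelian, and finite sets count as countable.
The principal \lidl s of an \lgrp~$G$ form a lattice $\Idc G$, the Stone dual of the spectrum of~$G$.
Mundici's MV-spectrum Problem \cite[Problem~2]{Mund} amounts to describing these lattices.
They have two well-known properties.
\begin{itemize}
\item
They are \emph{\cn}: for all $a,b$ there are $x,y$ with $a\leq b\vee x$, $b\leq a\vee y$, and $x\wedge y=0$.
\item
They have \emph{countably based differences}: each set $\setm{x}{a\leq b\vee x}$ has a countable coinitial subset.
\end{itemize}
These properties are sufficient for countable lattices (Wehrung~\cite{MV1}) and for lattices of size~$\aleph_1$ (Plo\v{s}\v{c}ica and Wehrung~\cite{PW}, building on~\cite{MV2}).
They are not sufficient in size~$\aleph_2$ (Wehrung~\cite{Ceva}).

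The result in size~$\aleph_1$ comes from a theorem about maps.
A lattice homomorphism $\gf\colon K\to L$ is \emph{closed} if, for all $a,b\in K$ and $e\in L$,
\begin{equation}\label{Eq:Closed}
\gf(a)\leq\gf(b)\vee e\ \Longrightarrow\
(\exists u\in K)(a\leq b\vee u\text{ and }\gf(u)\leq e)\,.
\end{equation}
All maps $\Idc f$ are closed.
Say that $\gf\colon\Idc G\to L$ \emph{lifts} if $\gf=\iota\circ\Idc f$ for some \lhom\ $f\colon G\to H$ and some isomorphism $\iota\colon\Idc H\to L$.
The main theorem of~\cite{PW} states that every closed~$\gf$ lifts, with~$H$ countable, provided that~$G$ and~$L$ are countable and~$L$ is \cn.

Call a poset-indexed commutative diagram \emph{admissible} if it consists of countable \cn\ lattices and closed homomorphisms.
By transfinite iteration, \cite[Theorem~8.4]{PW} lifts every admissible diagram whose index poset has countable, well-ordered principal ideals.
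On the negative side, \cite{Ceva} contains an admissible cube with no lifting.

Iteration does not reach the dual of~$\go$, or~$\QQ$, where there is no first step to take.
Neither does it reach $\go_1+1$, because the group built below the top may be uncountable, and then the last arrow need not lift.
Our main result covers all chains.
The theorem of~\cite{PW}, which we use in the proof, is its case $C=\set{0,1}$.

\begin{all}{Theorem~\ref{T:Main} (for \lgrp s)}
Let~$C$ be a chain, of any cardinality, with least element~$o$.
Let $(L_s,\gf_{s,t})$ be an admissible $C$-indexed diagram, and let~$G$ be a countable \lgrp\ with $\Idc G=L_o$.
Then the diagram has a lifting by countable \lgrp s whose value at~$o$ is~$G$.
\end{all}

A chain without a least element is handled by adding one, with the zero lattice.

Say that a poset~$P$ is \emph{liftable} if every admissible $P$-indexed diagram has a lifting by \lgrp s.
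Say that~$P$ has the \emph{extension property} if, for every such diagram, every lifting by countable \lgrp s over a lower subset of~$P$ extends to a lifting by countable \lgrp s over~$P$.
The latter is the diagram form of the theorem of~\cite{PW}, and we can decide it for all posets.

\begin{all}{Theorem~\ref{T:Posets}}
A poset has the extension property iff each of its principal ideals is a chain containing no copy of~$\go_1$.
In a liftable poset, every principal ideal is a chain.
\end{all}

In particular, \emph{a countable poset is liftable iff its principal ideals are chains}; two arrows with a common target may already fail to lift.
One would like the same criterion for liftability to hold in every cardinality.
It does not, and the liftability of a specific forest of size~$\aleph_2$ is even independent of~$\mathsf{ZFC}$ (Theorem~\ref{T:Indep}).

Next we turn to the countability of~$G$ and of the scalars.
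Wehrung showed in \cite[\S~9]{RAlg} that some countable \cn\ lattice is not represented by any vector lattice over an uncountable division ring.

\begin{definition}
A pair $(b,c)$ in a lattice \emph{reduces} if there are $b'\leq b$ and $c'\leq c$ with $b'\vee c'=b\vee c$ and $b'\wedge c'=0$.
A lattice has the \emph{reduction property} if all its pairs reduce.
\end{definition}

\begin{all}{Theorems~\ref{T:WhichG} and~\ref{T:WhichL}}
For an \lgrp~$G$, all closed homomorphisms from $\Idc G$ to countable \cn\ lattices lift iff every quotient of~$G$ with countably many principal \lidl s is countable.

For a countable lattice~$L$, all closed homomorphisms $\Idc G\to L$, with~$G$ arbitrary, lift iff~$L$ has the reduction property, iff $L\cong\Idc E$ for a real vector lattice~$E$.
\end{all}

There are two further applications.
A closed homomorphism between representable lattices of size at most~$\aleph_1$ is representable if its range is countable, but not in general (Corollary~\ref{C:Arrows}).
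Also, \cite[Problem~9.3]{PW} has a negative answer (Theorem~\ref{T:OT}).

\section{Strategy of the proof}\label{S:Strategy}

Instead of enlarging one lifting step by step, we repeatedly discard it and retain only finitely many of its values $\langle x^+\rangle$.
The tool for this is the Realization Lemma~\ref{L:Real}: a consistent finite pattern of such values can be reproduced in \emph{any} vector lattice with the right ideal lattice, compatibly with a given quotient.
We encode the pattern by linear inequalities and solve these by Fourier--Motzkin elimination.

A first limit construction adds a prescribed quotient to the theorem of~\cite{PW} (Section~\ref{S:Quot}).
A second one handles a chain of closed sublattices together with an inverse sequence of prescribed quotients (Section~\ref{S:Filt}).
Both alternate between enlarging a finite domain and meeting an instance of closedness, as in~\cite{MV1}.

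In Section~\ref{S:Main} we treat the elements of the chain~$C$ in the order of an unrelated well-ordering.
Each new vector lattice must then be inserted between earlier ones.
To make this possible, we decide in advance the images, in each vector lattice, of all those that will later be placed below it.
An additional rule prevents uncountably many elements from accumulating below an untreated index.

\section{Basic concepts and terminology}\label{S:Basic}

We write $\two=\set{0,1}$, and $\ker\gf\eqdef\gf^{-1}\set{0}$.
A \emph{forest} is a poset with well-ordered principal ideals.
A sublattice is \emph{closed} if its inclusion map is closed.
Closed sublattices of \cn\ lattices are \cn.
Closed homomorphisms compose, and a closed homomorphism with zero kernel is one-to-one.
If $\gf\colon K\to L$ is closed, then so are both factors $K\to\gf(K)\to L$.

Let~$\kk$ be a totally ordered division ring.
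Vector spaces and vector lattices are left ones over~$\kk$.
For~$x$ in a vector lattice~$E$, we denote by $[x]\in\Idc E$ the ideal generated by $x^+=x\vee0$.
The functor~$\Idc$ preserves embeddings and directed colimits.
For $a,b\in E$ and $e\in\Idc E$,
\begin{equation}\label{Eq:Large}
[a]\leq[b]\vee e\ \Longrightarrow\
[a-\gl b]\leq[-b]\vee e\text{ for all large }\gl\in\kk\,.
\end{equation}
Indeed, if $e=[z]$ with $z\geq0$, then $a\leq\gl(b^++z)$ for large~$\gl$, so $a-\gl b\leq\gl((-b)^++z)$.

A \emph{model} of a lattice~$L$ is a vector lattice~$E$ with an isomorphism $\Idc E\to L$, which we use as an identification.
A vector sublattice~$E'$ of~$E$ is a model of the closed sublattice $\setm{[x]}{x\in E'}$.
A linear map~$f$ between models lies \emph{over} a lattice homomorphism~$\gf$ if $[f(x)]=\gf[x]$ for all~$x$.
Then $f(x^+)$ and $f((-x)^+)$ are nonnegative and disjoint, so~$f$ is a vector lattice homomorphism and $\Idc f=\gf$.

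If~$E$ is a model of~$K$ and $\gf\colon K\to L$ is closed, then $E/\gf$ denotes the quotient of~$E$ by $\setm{x}{\gf[\,|x|\,]=0}$.
It is a model of~$\gf(K)$ (cf. \cite[Lemma~2.5]{MV1}), and every map over~$\gf$ induces an embedding of $E/\gf$.

A \emph{lifting} of a diagram $(L_s,\gf_{s,t})$ is a commutative diagram $(E_s,f_{s,t})$ in which~$E_s$ is a model of~$L_s$ and~$f_{s,t}$ lies over~$\gf_{s,t}$.
The same terminology applies to \lgrp s.
The natural embedding $G\to\QQ\otimes G$ induces an isomorphism on~$\Idc$, so the case $\kk=\QQ$ yields the results for \lgrp s.
By H\"older's Theorem, an \lgrp\ modelling~$\two$ embeds into~$\RR$, uniquely up to a positive factor.

We use two results from~\cite{PW}.
The second originates in \cite[Lemma~3.9]{MV1}.

\begin{theorem}[{\cite[Theorem~8.3]{PW}}]\label{T:PW}
Let~$\kk$ be countable, let~$G$ be a countable vector lattice, and let~$L$ be a countable \cn\ lattice.
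For every closed $\gf\colon\Idc G\to L$ there are a countable model~$H$ of~$L$ and a map $G\to H$ over~$\gf$.
\end{theorem}

\begin{lemma}[{special case of \cite[Lemma~4.4]{PW}}]\label{L:Gen}
Let~$K$ be \cn.
A homomorphism $\gf\colon K\to L$ is closed as soon as~\eqref{Eq:Closed} holds for all $e\in L$ and all $a,b$ in a generating subset of~$K$.
\end{lemma}

\begin{lemma}\label{L:Subsets}
Let~$Z$ be a countable set.
\begin{enumerate}[\upshape(1)]
\item Every chain of subsets of~$Z$ has a countable coinitial subset.
\item An increasing family of subsets of~$Z$, indexed by a chain of uncountable cofinality, is eventually constant.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad}~(1). If there is no least member, choose for each $z\in Z$ a member omitting~$z$, when there is one.
The chosen members are coinitial.

\emph{Ad}~(2). Choose, for each element of the union, an index where it appears.
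These indices have an upper bound.
\end{proof}

\section{Sign maps}\label{S:Sign}

The following notion repackages the homomorphisms on lattices of open polyhedral cones used in \cite{MV1,MV2,PW}.
Condition~\eqref{Eq:C} is taken from \cite[Lemma~7.1]{PW}.

\begin{definition}
A \emph{sign map} from a vector space~$V$ to a lattice~$L$ is a map~$\mu$ such that, for all $v,w\in V$ and all $\gl>0$,
\[
\mu(\gl v)=\mu(v)\,,\qquad\mu(v)\wedge\mu(-v)=0\,,\qquad
\mu(v+w)\leq\mu(v)\vee\mu(w)\,.
\]
It is \emph{closed} if, for all $a,b\in V$ and $e\in L$,
\begin{equation}\label{Eq:C}
\mu(a)\leq\mu(b)\vee e\ \Longrightarrow\
(\exists\gl>0)\bigl(\mu(a-\gl b)\leq\mu(-b)\vee e\bigr)\,.
\end{equation}
\end{definition}

If~$\gs$ is a linear map from~$V$ to a model of~$L$, then $v\mapsto[\gs(v)]$ is a closed sign map, by~\eqref{Eq:Large}.
A sign map~$\mu$ and a prime ideal~$\fp$ of~$L$ determine a totally ordered quotient space~$V_\fp$ of~$V$, in which $v_\fp>0$ iff $\mu(v)\notin\fp$.

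\begin{lemma}\label{L:Emu}
Let $\mu\colon V\to L$ be a closed sign map.
Then~$\mu(V)$ generates a closed sublattice~$K$ of~$L$.
There are a model~$E(\mu)$ of~$K$ and a linear map $v\mapsto\bar v$ from~$V$ onto a generating subset of~$E(\mu)$ such that $[\bar v]=\mu(v)$.

Moreover, let $\rho\colon L\to M$ be a homomorphism, let~$F$ be a model of~$M$, and let $\pi\colon V\to F$ be linear with $[\pi(v)]=\rho\mu(v)$ for all~$v$.
Then $\bar v\mapsto\pi(v)$ extends to a map $E(\mu)\to F$ over~$\rho\res K$.
\end{lemma}

\begin{proof}
Let~$E(\mu)$ be the vector sublattice of $\prod_\fp V_\fp$ generated by all $\bar v\eqdef(v_\fp)_\fp$.
Each of its elements has the form $z=\bigvee_i\bigwedge_j\bar v_{ij}$, and $z_\fp>0$ iff $\bigvee_i\bigwedge_j\mu(v_{ij})\notin\fp$.
Hence $[\bar v]\mapsto\mu(v)$ extends to a homomorphism $\chi\colon\Idc E(\mu)\to L$ with zero kernel and range~$K$.

Suppose that $\mu(a)\leq\mu(b)\vee e$.
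Take~$\gl$ as in~\eqref{Eq:C} and set $u\eqdef[\bar a]\wedge[\bar a-\gl\bar b]$.
Then $[\bar a]\leq[\bar b]\vee u$ and $\chi(u)\leq(\mu(b)\vee e)\wedge(\mu(-b)\vee e)=e$.
By Lemma~\ref{L:Gen}, $\chi$ is closed, thus one-to-one.

Finally, every vector lattice term~$t$ is a join of meets of linear terms, so
$[t(\pi v_1,\dots,\pi v_n)]=\rho[t(\bar v_1,\dots,\bar v_n)]$.
Applying this to~$t$ and~$-t$ shows that the required extension is well defined.
\end{proof}

\section{Linear inequalities and the Realization Lemma}\label{S:Real}

Our first lemma is Fourier--Motzkin elimination (cf. Schrijver~\cite{Schr}), performed in a vector lattice and relative to a quotient.

\begin{lemma}\label{L:FM}
Let~$W$ be a subspace of~$V$ and let $(d_i)_{i\in I}$ be a finite family in~$V$.
There is a finite set $\Lambda\subseteq(\kk^+)^I$, with $\sum_i\gl_id_i\in W$ for all $\gl\in\Lambda$, that has the following property.

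Let $q\colon H\to\bar H$ be a surjective homomorphism of vector lattices and let $h_i\in H$ for $i\in I$.
Let $\gs_0\colon W\to H$ and $\tau\colon V\to\bar H$ be linear, with $\tau\res W=q\gs_0$.
Suppose that
\[
\gs_0\Bigl(\sum\nolimits_i\gl_id_i\Bigr)\leq\sum\nolimits_i\gl_ih_i\quad(\gl\in\Lambda)\,,
\qquad\tau(d_i)\leq q(h_i)\quad(i\in I)\,.
\]
Then~$\gs_0$ has a linear extension $\gs\colon V\to H$ with $q\gs=\tau$ and all $\gs(d_i)\leq h_i$.
\end{lemma}

\begin{proof}
On a complement of $W+\sum_i\kk d_i$, any linear lift of~$\tau$ will do.
So we may assume that $\dim V/W$ is finite and argue by induction.
If $V=W$, let~$\Lambda$ consist of the unit vectors.
Otherwise write $V=V'\oplus\kk x$ with $W\subseteq V'$.
After rescaling, $d_i=v_i+\eps_ix$ with $v_i\in V'$ and $\eps_i\in\set{-1,0,1}$.

Consider the family in~$V'$ formed by the~$d_i$ with $\eps_i=0$, with bounds~$h_i$, and the $d_i+d_j$ with $\eps_i=1$ and $\eps_j=-1$, with bounds $h_i+h_j$.
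The induction hypothesis provides a finite set for this family, which we rewrite in terms of the~$d_i$ to get~$\Lambda$.
It also provides~$\gs$ on~$V'$.
Then $\gs(v_j)-h_j\leq h_i-\gs(v_i)$ whenever $\eps_i=1$ and $\eps_j=-1$.
Pick $y\in H$ with $q(y)=\tau(x)$ and set
\[
\gs(x)\eqdef\Bigl(y\vee\bigvee\nolimits_{\eps_j=-1}(\gs(v_j)-h_j)\Bigr)
\wedge\bigwedge\nolimits_{\eps_i=1}(h_i-\gs(v_i))\,,
\]
omitting empty joins and meets.
All inequalities $\gs(d_i)\leq h_i$ hold.
Since~$\tau(x)$ lies between the images of the lower and the upper bounds, $q\gs(x)=\tau(x)$.
\end{proof}

\begin{lemma}[Realization Lemma]\label{L:Real}
Let~$H$ be a model of~$L$, let~$W$ be a subspace of~$V$, and let $D=-D$ be a finite subset of~$V$.
\begin{enumerate}[\upshape(1)]
\item
There is a finite set $D'=-D'\subseteq W$, depending only on $V,W,D$, with the following property.
If $\mu\colon V\to L$ is a sign map, then every linear $\gs_0\colon W\to H$ with $[\gs_0(w)]=\mu(w)$ on~$D'$ has a linear extension $\gs\colon V\to H$ with $[\gs(d)]=\mu(d)$ on~$D$.
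\item
Let $q\colon H\to\bar H$ be surjective and over~$\rho$.
Let $\gs\colon V\to H$ and $\tau\colon V\to\bar H$ be linear, with $q\gs=\tau$ on~$W$ and $[\tau(d)]=\rho[\gs(d)]$ on~$D$.
Then there is a linear $\gs'\colon V\to H$, equal to~$\gs$ on~$W$, such that $q\gs'=\tau$ and $[\gs'(d)]=[\gs(d)]$ on~$D$.
Given $c\in V$ and $u\in L$ with $[\gs(c)]\leq u$ and $[\tau(c)]\leq\rho(u)$, we can also get $[\gs'(c)]\leq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\wedge a'=0$ in a vector lattice.
An element~$z$ satisfies $[z]=[a]$ and $[-z]=[a']$ iff, for some (equivalently, all large) $\nu>0$,
\begin{equation}\label{Eq:Encode}
z\leq\nu a-\nu^{-1}a'\quad\text{and}\quad-z\leq\nu a'-\nu^{-1}a\,.
\end{equation}
Indeed, taking positive parts in~\eqref{Eq:Encode} gives $\nu^{-1}a\leq z^+\leq\nu a$ and $\nu^{-1}a'\leq(-z)^+\leq\nu a'$.
Conversely, these inequalities imply~\eqref{Eq:Encode}.

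\emph{Ad}~(1).
Let~$\Lambda$ be given by Lemma~\ref{L:FM} for~$D$, and let~$D'$ consist of all $\pm\sum_d\gl_dd$ with $\gl\in\Lambda$.
Choose $a_d\in H^+$ with $[a_d]=\mu(d)$, and set $h_d\eqdef\nu a_d-\nu^{-1}a_{-d}$.
By~\eqref{Eq:Encode} and Lemma~\ref{L:FM} with $\bar H=\set{0}$, it suffices to show, for each $\gl\in\Lambda$, that $g\eqdef\gs_0(\sum_d\gl_dd)$ lies below $\sum_d\gl_dh_d$ for all large~$\nu$.

Set $S\eqdef\setm{d}{\gl_d>0}$, $s\eqdef\sum_{d\in S}a_d$, and $s'\eqdef\sum_{d\in S}a_{-d}$.
Since~$\mu$ is a sign map, $[g]\leq[s]$, and $\mu(-d)\leq[-g]\vee[s]$ for all $d\in S$.
So there is $\kappa>0$ with $g^+\leq\kappa s$ and $s'\leq\kappa((-g)^++s)$.
For large~$\nu$ we have $\gl_d\nu\geq\kappa+1$ and $\gl_d\nu^{-1}\leq\kappa^{-1}$ for all $d\in S$, whence
\[
\sum\nolimits_d\gl_dh_d\geq(\kappa+1)s-\kappa^{-1}s'\geq\kappa s-(-g)^+\geq g\,.
\]

\emph{Ad}~(2).
Define~$h_d$ as above, with $a_d\eqdef\gs(d)^+$.
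Add~$c$ to the family, with the bound~$\nu z$, where $z\geq0$ and $[z]=u$.
For large~$\nu$, the map~$\gs$ obeys all these bounds and~$\tau$ obeys their images under~$q$.
Thus Lemma~\ref{L:FM} applies to $\gs\res W$ and~$\tau$.
By~\eqref{Eq:Encode}, it yields the required~$\gs'$.
\end{proof}

\section{Lifting with a prescribed quotient}\label{S:Quot}

\emph{Standing hypothesis for Sections~\ref{S:Quot}--\ref{S:Main}}: $\kk$ is countable.

The case $M=\set{0}$ of the following result is Theorem~\ref{T:PW}.

\begin{theorem}\label{T:Quot}
Let~$G$ be a countable vector lattice and let~$L$ be a countable \cn\ lattice.
Let $\gf\colon\Idc G\to L$ and $\rho\colon L\to M$ be closed, with~$\rho$ surjective.
Let~$F$ be a countable model of~$M$ and let $g\colon G\to F$ lie over~$\rho\gf$.
Then there are a countable model~$H$ of~$L$, a map $f\colon G\to H$ over~$\gf$, and a surjective map $h\colon H\to F$ over~$\rho$ such that $hf=g$.
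\end{theorem}

\begin{proof}
By Theorem~\ref{T:PW}, there are a model~$H_0$ of~$L$ and a map $f_0\colon G\to H_0$ over~$\gf$.
Let $q\colon H_0\to H_0/\rho$ be the projection.
Set $V\eqdef G\oplus\kk^{(\go)}$, and call the basis vectors of~$\kk^{(\go)}$ \emph{variables}.

A \emph{condition} is a triple $(\gs,\pi,D)$, where $\gs\colon V\to H_0$ and $\pi\colon V\to F$ are linear extensions of~$f_0$ and~$g$, the set $D=-D\subseteq V$ is finite, and $[\pi(d)]=\rho[\gs(d)]$ on~$D$.
A condition $(\gs',\pi',D')$ \emph{refines} it if $D\subseteq D'$ and, on~$D$, both $[\gs'(d)]=[\gs(d)]$ and $\pi'(d)=\pi(d)$.
Conditions with $D=\varnothing$ exist.

\begin{sclaim}
Let $(\gs,\pi,D)$ be a condition and let $c\in V$.
There is a refinement $(\gs',\pi,D\cup\set{\pm c})$.
If $u\in L$ satisfies $[\gs(c)]\leq u$ and $[\pi(c)]\leq\rho(u)$, then we can get $[\gs'(c)]\leq u$.
\end{sclaim}

Indeed, $[qf_0(w)]=[\pi(w)]$ for all $w\in G$.
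By Lemma~\ref{L:Real}(1), $qf_0$ extends to a linear $\tau\colon V\to H_0/\rho$ with $[\tau(d)]=[\pi(d)]$ on $D\cup\set{\pm c}$.
Lemma~\ref{L:Real}(2), with $W=G$, now proves the Claim.

Each of the following countably many tasks can therefore be met by a refinement.
\begin{enumerate}[\upshape(a)]
\item
Given $v\in V$, get $v\in D$.
\item
Given $a,b\in V$ and $e\in L$, get $a,b\in D$ and, if $[\gs(a)]\leq[\gs(b)]\vee e$, get $\gl>0$ with $a-\gl b\in D$ and $[\gs(a-\gl b)]\leq u\eqdef[\gs(-b)]\vee e$.
Here we take~$\gl$ large enough for~\eqref{Eq:Large} in both~$H_0$ and~$F$, and apply the Claim to $c\eqdef a-\gl b$.
\item
Given $e\in L$, get $x\in D$ with $[\gs(x)]=e$.
Take a variable~$x$ not occurring in~$D$, redefine~$\gs(x)$ and~$\pi(x)$ as nonnegative generators of~$e$ and~$\rho(e)$, and add~$\pm x$ to~$D$.
\item
Given $y\in F$, get $x\in D$ with $\pi(x)=y$.
Redefine~$\pi$ at a variable not occurring in~$D$, and use~(a).
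\end{enumerate}
Take a refining sequence of conditions $(\gs_n,\pi_n,D_n)$ that meets all tasks.
Let~$\mu(v)$ and~$\pi(v)$ be the eventual values of $[\gs_n(v)]$ and~$\pi_n(v)$.
Then~$\mu$ is a closed sign map onto~$L$, with $\mu(w)=\gf[w]$ on~$G$.
The map~$\pi$ is linear and onto~$F$, it extends~$g$, and $[\pi(v)]=\rho\mu(v)$.
Lemma~\ref{L:Emu} gives the conclusion, with $H\eqdef E(\mu)$.
\end{proof}

\section{Lifting filtered lattices}\label{S:Filt}

Let~$A$ be a chain with largest element~$r$, and let $(K_s)_{s\in A}$ be an increasing family of closed sublattices of a lattice $L=K_r$.
A \emph{filtration along~$(K_s)$} of a model~$H$ of~$L$ is an increasing family $(H_s)_{s\in A}$ of vector sublattices, with~$H_s$ a model of~$K_s$ and $H_r=H$.

\begin{lemma}\label{L:Filt}
Let~$L$ and~$(K_s)$ be as above, with~$L$ countable and \cn.
Let~$G$ be a countable model of a closed sublattice~$K$ of~$L$ contained in every~$K_s$.
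Suppose given, for each $n<\go$,
\begin{enumerate}[\upshape(i)]
\item
a closed surjection $\rho_n\colon L\to M_n$ and a countable model~$F_n$ of~$M_n$, with a filtration $(F_{n,s})$ along $(\rho_n(K_s))$;
\item
a map $g_n\colon G\to F_n$ over $\rho_n\res K$, with range in every~$F_{n,s}$;
\item
a homomorphism $p_n\colon F_{n+1}\to F_n$ such that $(\Idc p_n)\rho_{n+1}=\rho_n$, $p_ng_{n+1}=g_n$, and $p_n(F_{n+1,s})=F_{n,s}$ for all~$s$.
\end{enumerate}
Then~$L$ has a countable model~$H$, with a filtration~$(H_s)$ along~$(K_s)$ whose members all contain~$G$, and maps $h_n\colon H\to F_n$ over~$\rho_n$ such that
\[
h_n\res G=g_n\,,\qquad p_nh_{n+1}=h_n\,,\qquad h_n(H_s)=F_{n,s}\,.
\]
\end{lemma}

\begin{proof}
We first reduce to countable~$A$.
The sets $Z_s\eqdef K_s\sqcup\bigsqcup_nF_{n,s}$ form a chain of subsets of the countable set~$Z_r$.
For each $z\in Z_r$, apply Lemma~\ref{L:Subsets}(1) to the sets~$Z_s$ containing~$z$.
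We get a countable $S\subseteq A$, with $r\in S$, such that every~$Z_s$ is the union of the $Z_{s'}\subseteq Z_s$ with $s'\in S$.
We may assume that the~$Z_{s'}$, for $s'\in S$, are distinct.
A solution over~$S$ then gives one over~$A$, by setting $H_s\eqdef\bigcup\setm{H_{s'}}{s'\in S\,,\ Z_{s'}\subseteq Z_s}$.

So let~$A$ be countable.
Set $V\eqdef G\oplus\kk^{(A\times\go)}$, and say that the variable indexed by $(s,i)$ has \emph{level}~$s$.
Let~$V_s$ be spanned by~$G$ and the variables of level at most~$s$.
An \emph{$n$-approximation} consists of a sign map $\mu\colon V\to L$ with $\mu(w)=[w]$ on~$G$, and a linear extension $\pi\colon V\to F_n$ of~$g_n$, such that
\[
\mu(V_s)\subseteq K_s\,,\quad\pi(V_s)\subseteq F_{n,s}\,,\quad[\pi(v)]=\rho_n\mu(v)
\qquad(s\in A\,,\ v\in V)\,.
\]
The projection $V\to G$ provides a $0$-approximation.

Given an $n$-approximation $(\mu,\pi)$ and a finite set $D\subseteq V$, we construct an $(n+1)$-approximation $(\mu',\pi')$ such that
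\begin{equation}\label{Eq:Keep}
\mu'=\mu\quad\text{and}\quad p_n\pi'=\pi\quad\text{on }D\,.
\end{equation}
Take any $s_1<\dots<s_m=r$ in~$A$ that include the levels of the variables occurring in~$D$.
Applying Theorem~\ref{T:Quot} $m$ times, we get countable vector lattices $G\subseteq H^1\subseteq\dots\subseteq H^m$, with~$H^i$ a model of~$K_{s_i}$.
We also get an extension $q\colon H^m\to F_{n+1}$ of~$g_{n+1}$, over~$\rho_{n+1}$, with $q(H^i)=F_{n+1,s_i}$.

Let $U_0\eqdef G$, and let~$U_i$ be spanned by~$G$ and the variables of level at most~$s_i$ occurring in~$D$.
Set $D^m\eqdef D\cup-D$.
Going downward, let $D^{i-1}\subseteq U_{i-1}$ be the set that Lemma~\ref{L:Real}(1) associates with $U_i,U_{i-1},D^i$.
Going upward from the identity on~$G$, we define a linear map~$\gs$ on each~$U_i$ so that
\[
\gs(U_i)\subseteq H^i\,,\qquad[\gs(d)]=\mu(d)\text{ on }D^i\,,\qquad p_nq\gs=\pi\text{ on }U_i\,.
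\]
To pass from~$U_{i-1}$ to~$U_i$, apply Lemma~\ref{L:Real}(1) in~$H^i$, and then Lemma~\ref{L:Real}(2) to the surjection $p_nq\colon H^i\to F_{n,s_i}$ and to $\tau\eqdef\pi\res U_i$.
Finally, send all remaining variables to~$0$, except that one of them, of some level~$s_i$, may be sent to any element of~$H^i$.
Then $\mu'(v)\eqdef[\gs(v)]$ and $\pi'\eqdef q\gs$ form an $(n+1)$-approximation satisfying~\eqref{Eq:Keep}, and~$\mu'$ is closed.

Iterating, we get $n$-approximations $(\mu_n,\pi_n)$ and increasing finite sets~$D_n$, with~\eqref{Eq:Keep} holding on~$D_n$ at step~$n$.
We choose~$D_{n+1}$ after that step.
At each step we attend to one of the following countably many tasks.
\begin{enumerate}[\upshape(a)]
\item
Put a given $v\in V$ into~$D_{n+1}$.
\item
Given $a,b,e$, put~$a$ and~$\pm b$ into~$D_{n+1}$.
If $\mu_{n+1}(a)\leq\mu_{n+1}(b)\vee e$, add also a vector $a-\gl b$ witnessing~\eqref{Eq:C} for~$\mu_{n+1}$.
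\item
Given $e\in K_s$, get $x\in D_{n+1}\cap V_s$ with $\mu_{n+1}(x)=e$.
\item
Given $y\in F_{j,s}$, get at some step $n\geq j$ an $x\in D_{n+1}\cap V_s$ such that $\pi_{n+1}(x)$ projects to~$y$.
\end{enumerate}
For~(c) and~(d), include~$s$ among the~$s_i$ and use the exceptional variable.

Let~$\mu(v)$ be the eventual value of~$\mu_n(v)$, and let~$\pi^j(v)$ be the eventual value of the projection of~$\pi_n(v)$ to~$F_j$.
Then~$\mu$ is a closed sign map with $\mu(V_s)=K_s$.
Each~$\pi^j$ is a linear extension of~$g_j$, with $\pi^j(V_s)=F_{j,s}$, $p_j\pi^{j+1}=\pi^j$, and $[\pi^j(v)]=\rho_j\mu(v)$.
Let $H\eqdef E(\mu)$, let~$H_s$ be generated by the image of~$V_s$, and let~$h_j$ be the extension of~$\pi^j$ given by Lemma~\ref{L:Emu}.
\end{proof}

\section{Proof of the main result}\label{S:Main}

\begin{theorem}[Main Theorem]\label{T:Main}
Let~$\kk$ be a countable totally ordered division ring, let~$C$ be a chain with least element~$o$, and let $(L_s,\gf_{s,t})$ be an admissible $C$-indexed diagram.
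Then every countable model~$E_o$ of~$L_o$ extends to a lifting of the diagram by countable $\kk$-vector lattices.
\end{theorem}

\begin{proof}
Set $L_{s,t}\eqdef\gf_{s,t}(L_s)$.
Fix a well-ordering~$\prec$ of~$C$ with first element~$o$, and set
\[
C^-(r)\eqdef\setm{c\prec r}{c<r}\,,\qquad C^+(r)\eqdef\setm{c\prec r}{c>r}\,.
\]
We treat the elements of~$C$ in the order~$\prec$.
To treat~$r$ is to construct a countable model~$E_r$ of~$L_r$, maps~$f_{c,r}$ for $c\in C^-(r)$ and~$f_{r,t}$ for $t\in C^+(r)$, and a filtration $(E_{s,r})_{s\leq r}$ of~$E_r$ along $(L_{s,r})_{s\leq r}$.
Here~$s$ ranges over \emph{all} elements below~$r$, treated or not.
We require:
\begin{enumerate}
\item[(R1)] the~$E_c$ and~$f_{c,c'}$ form a lifting over the set of treated elements;
\item[(R2)] $f_{c,c'}(E_{s,c})=E_{s,c'}$ whenever $s\leq c\leq c'$ and $c,c'$ are treated.
\end{enumerate}
For treated~$c$ and any $t\geq c$, set $E_c^t\eqdef E_c/\gf_{c,t}$.
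For treated $c\leq c'$ below~$t$, the map~$f_{c,c'}$ induces an embedding $E_c^t\to E_{c'}^t$, which we view as an inclusion.
For $r\neq o$, say that $t\geq r$ is \emph{idle at~$r$} if
\begin{equation}\label{Eq:Idle}
\bigcup_{c\in C^-(r)}L_{c,t}=L_{r,t}\quad\text{and}\quad
\bigcup_{c\in C^-(r)}E_{c,t'}=E_{r,t'}\text{ for all }t'\in C^+(r)\,.
\end{equation}
This involves only data constructed before~$r$.
Our last requirement is:
\begin{enumerate}
\item[(R3)] if~$t$ is idle at~$r$, then $E_r^t=\bigcup_{c\in C^-(r)}E_c^t$.
\end{enumerate}

Let $r\neq o$, suppose that all $c\prec r$ are treated, and write $C^\pm\eqdef C^\pm(r)$.
The vector lattice $G\eqdef\bigcup_{c\in C^-}E_c^r$ is a model of the closed sublattice $K\eqdef\bigcup_{c\in C^-}L_{c,r}$ of~$L_r$.
For $t\in C^+$, the~$f_{c,t}$ induce a map $g_t\colon G\to E_{r,t}$ over $\gf_{r,t}\res K$, and $g_t(E_c^r)=E_{c,t}$.

\begin{sclaim}
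The vector lattice~$G$ is countable.
\end{sclaim}

\begin{proof}[Proof of Claim]
We may assume that~$C^-$ has uncountable cofinality.
The ideal $\ker g_t$ is determined by the subset $K\cap\ker\gf_{r,t}$ of~$K$.
By Lemma~\ref{L:Subsets}(1), there is a countable $T\subseteq C^+$ such that every $\ker g_t$, for $t\in C^+$, contains one with index in~$T$.
By Lemma~\ref{L:Subsets}(2), there is $c_0\in C^-$ such that $L_{c_0,r}=K$ and $E_{c_0,t}=g_t(G)$ for all $t\in T$.
The latter equation says that $G=E_{c_0}^r+\ker g_t$, so it holds for all $t\in C^+$.
Thus
\begin{equation}\label{Eq:Stable}
L_{c,r}=L_{c_0,r}\text{ and }E_{c,t}=E_{c_0,t}\quad
\text{whenever }c_0\leq c\in C^-\text{ and }t\in C^+\,.
\end{equation}
Replace~$c_0$ by the $\prec$-first element of $\setm{c\in C^-}{c\geq c_0}$.
Then $c_0<c\in C^-$ implies $c_0\prec c$.

We prove by $\prec$-induction that $E_c^r\subseteq E_{c_0}^r$ for all $c\in C^-$.
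We may assume that $c>c_0$, so $c_0\in C^-(c)$.
If some $c'\in C^+(c)$ belongs to~$C^-$, then $E_c^r\subseteq E_{c'}^r\subseteq E_{c_0}^r$.
Otherwise $C^+(c)\subseteq C^+$, and~\eqref{Eq:Stable} shows that~$r$ is idle at~$c$.
Then~(R3) at~$c$ and the induction hypothesis give $E_c^r\subseteq E_{c_0}^r$.
Therefore $G=E_{c_0}^r$.
\end{proof}

Set $A\eqdef\setm{s\leq r}{s>c\text{ for all }c\in C^-}$.
We define a set~$B$ with $C^+\subseteq B\subseteq\setm{t}{t\geq r}$.
For $t\in B$ we define a model~$F_t$ of~$L_{r,t}$, with a filtration $(F_{t,s})_{s\in A}$ along $(L_{s,t})_{s\in A}$, and a map $g_t\colon G\to F_t$.
For $t\leq t'$ in~$B$ we define a map $p_{t,t'}\colon F_t\to F_{t'}$.

\emph{Case 1: no element is idle at~$r$.}
Let $B\eqdef C^+$, $F_t\eqdef E_{r,t}$, and $F_{t,s}\eqdef E_{s,t}$.
Let~$g_t$ be as above and let~$p_{t,t'}$ be the restriction of~$f_{t,t'}$.

\emph{Case 2: some element is idle at~$r$.}
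Let~$B$ be the set of such elements.
Let $F_t=F_{t,s}\eqdef G/(\gf_{r,t}\res K)$, and let~$g_t$ and~$p_{t,t'}$ be the canonical surjections.
The second half of~\eqref{Eq:Idle} holds, so $g_t(G)=E_{s,t}=E_{r,t}$ for all $t\in C^+$ and $s\in A$.
Hence $C^+\subseteq B$, and over~$C^+$ we may identify the present data with those of Case~1.

In both cases the~$p_{t,t'}$ commute with each other and with the~$g_t$, and $p_{t,t'}(F_{t,s})=F_{t',s}$.
If $B\neq\varnothing$, Lemma~\ref{L:Subsets}(1) gives $t_0\geq t_1\geq\cdots$ in~$B$ such that every $\ker\gf_{r,t}$, for $t\in B$, contains some $\ker\gf_{r,t_n}$.
Apply Lemma~\ref{L:Filt} to~$G$, the family $(L_{s,r})_{s\in A}$, and the~$F_{t_n}$; if $B=\varnothing$, use zero quotients.
We get~$H$, $(H_s)$, and~$(h_n)$.

Let $t\in B$.
If some $t_n\leq t$, set $h_t\eqdef p_{t_n,t}h_n$.
Otherwise~$p_{t,t_n}$ is an isomorphism for large~$n$, and we set $h_t\eqdef p_{t,t_n}^{-1}h_n$.
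These maps do not depend on~$n$ and they commute with the~$p_{t,t'}$.
Each~$h_t$ lies over~$\gf_{r,t}$, extends~$g_t$, and maps~$H_s$ onto~$F_{t,s}$.

Set $E_r\eqdef H$.
For $c\in C^-$, let~$f_{c,r}$ be the composite $E_c\to G\subseteq H$.
For $t\in C^+$, let~$f_{r,t}$ be~$h_t$ followed by the inclusion into~$E_t$.
Set $E_{s,r}\eqdef H_s$ for $s\in A$, and $E_{s,r}\eqdef f_{c,r}(E_{s,c})$ for $s\leq c\in C^-$.
By~(R2), the latter does not depend on~$c$.
Requirements~(R1) and~(R2) now follow from the properties of the~$h_t$.
If~$t$ is idle at~$r$, then~$h_t$ induces an embedding $E_r^t\to F_t$ whose restriction to $\bigcup_{c\in C^-}E_c^t$ is already onto.
This gives~(R3) and completes the recursion.
\end{proof}

\section{The range of the index poset}\label{S:Posets}

We need two obstructions.
The first is a counting argument in the spirit of Wehrung \cite[\S~9]{RAlg}.

\begin{lemma}\label{L:Count}
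Let~$H$ be an \lgrp\ containing an uncountable ordered subgroup~$R$ of~$\RR$, with $\card\Idc H<\card R$.
Let $u\in\Idc H$ be generated by~$R$.
Then every pair $(b,c)$ with $b\vee c=u$ reduces.
\end{lemma}

\begin{proof}
Fix $\theta_0>0$ in~$R$, and generators $x,y\geq0$ of $b,c$ with $\theta_0\leq x+y$.
The interval $[0,\theta_0]$ of~$R$ has cardinality $\card R$, so it contains $\theta<\theta'$ with $[\theta-x]=[\theta'-x]$.
Call this ideal~$c'$, and set $b'\eqdef[x-\theta]$.
Then $b'\leq b$, $c'\leq c$, and $b'\wedge c'=0$.
Moreover, $u=[\theta'-\theta]\leq b'\vee c'$.
\end{proof}

For $\ga<\go_1$, let~$A_\ga$ be the $\QQ$-vector lattice of real functions on $[0,1]^\ga$ generated by~$1$ and the coordinates~$x_\xi$.
Set $J\eqdef\Idc A_1$.
Since $[0,1]$ is connected, the pair $([x_0],[1-x_0])$ does not reduce in~$J$.
The unit-preserving map $\two\to J$ is closed.

The second obstruction comes from rates of growth.

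\begin{lemma}\label{L:Cospan}
There are countable \cn\ lattices~$S$, $S'$ and closed embeddings $\gf_1,\gf_2\colon S\to S'$ such that no model of~$S'$ contains both a model of~$\gf_1(S)$ and a model of~$\gf_2(S)$ as $\ell$-subgroups.
\end{lemma}

\begin{proof}
Let~$S_m$ be the lattice of all pairs $(X,i)$ with $X\subseteq\go$ and $0\leq i\leq m$, where~$X$ is finite if $i=0$ and cofinite otherwise.
It is modelled by the rational sequences that are eventually polynomial of degree less than~$m$: record the support, and the degree plus one ($0$ for the zero polynomial).

For $j\in\set{1,2}$, let $\ga_j\colon S_2\to S_3$ keep~$X$ and act on~$i$ by $0\mapsto0$, $1\mapsto j$, $2\mapsto3$.
This embedding is closed, as its range is modelled by the sequences that eventually agree with a combination of~$n^{j-1}$ and~$n^2$.
Set $S\eqdef S_2$, $S'\eqdef S_3\times S_3$, $\gf_1\eqdef(\ga_1,\ga_2)$, and $\gf_2\eqdef(\ga_2,\ga_1)$.
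The~$\gf_i$ are closed: in~\eqref{Eq:Closed}, take the meet of the witnesses for the two coordinates.

Suppose that a model~$H$ of~$S'$ contains models~$G_i$ of~$\gf_i(S)$.
Choose $a_i,b_i\in G_i^+$ with $[a_i]=\gf_i(\go,1)$ and $[b_i]=\gf_i(\go,2)$.
Let $\eps_{j,n}\colon S'\to\two$ test whether~$n$ belongs to the set in the $j$th coordinate.
This map is closed, so some $h_{j,n}\colon H\to\RR$ lies over it.
Since $\eps_{1,n}\gf_i=\eps_{2,n}\gf_i$, the maps~$h_{1,n}$ and~$h_{2,n}$ are proportional on~$G_i$.
Hence the positive number $\theta_i(n)\eqdef h_{j,n}(a_i)/h_{j,n}(b_i)$ does not depend on~$j$.

As $[b_1]=[b_2]$, there is $m>0$ with $b_1\leq mb_2$ and $b_2\leq mb_1$.
The first coordinates of~$[a_1]$ and~$[a_2]$ are $(\go,1)$ and $(\go,2)$.
Since $[a_2]\leq[a_1]\vee[a_2-2ma_1]$, the set in the first coordinate of $[a_2-2ma_1]$ is cofinite.
So for almost all~$n$ we have $h_{1,n}(a_2)>2mh_{1,n}(a_1)$, and thus $\theta_2(n)>2\theta_1(n)$.
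The second coordinate gives, in the same way, $\theta_1(n)>2\theta_2(n)$ for almost all~$n$.
This is a contradiction.
\end{proof}

\begin{theorem}\label{T:Posets}
A poset~$P$ has the extension property iff each of its principal ideals is a chain containing no copy of~$\go_1$.
If~$P$ is liftable, then each of its principal ideals is a chain.
\end{theorem}

\begin{proof}
Suppose that incomparable elements $p_1,p_2$ have a common upper bound.
Let~$L_t$ be $\set{0}$, $S$, or~$S'$ according as~$t$ lies above none, one, or both of the~$p_i$.
Use~$\gf_i$ as the map from the copies of~$S$ above~$p_i$ to the copies of~$S'$, and use identity and zero maps elsewhere.
By Lemma~\ref{L:Cospan}, this diagram has no lifting.
So~$P$ is not liftable, and the extension property fails for the empty lower subset.

Suppose that~$t$ bounds a strictly increasing sequence $(s_\ga)_{\ga<\go_1}$, and let~$Q$ be the lower subset generated by the~$s_\ga$.
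Set $L_p\eqdef\two$ on~$Q$ and $L_p\eqdef J$ elsewhere, with identity maps and the unit-preserving map $\two\to J$.
Choose distinct reals~$\theta_\ga$.
For $p\in Q$, let $G_p\subseteq\RR$ be generated by~$1$ and the~$\theta_\ga$ with $s_\ga\leq p$.
These countable groups form a lifting over~$Q$.
By Lemma~\ref{L:Count}, it does not extend to~$t$.

Conversely, suppose that~$P$ satisfies the stated condition.
Consider a lifting by countable \lgrp s over a lower subset~$Q$, and let $t\notin Q$.
The chain $\setm{s\in Q}{s\leq t}$ has countable cofinality, so the colimit~$G$ of the lifting over it is countable ($G=\set{0}$ if the chain is empty).
For~$s$ in the chain $C\eqdef\setm{s\notin Q}{s\leq t}$, the induced map $\Idc G\to L_s$ is closed.
Add a least element to~$C$, carrying the model $\QQ\otimes G$, and apply Theorem~\ref{T:Main}.
This extends the lifting to the lower subset $Q\cup C$.
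Transfinite iteration concludes the proof.
\end{proof}

The last paragraph applies equally to vector lattices over any countable~$\kk$.

\begin{corollary}\label{C:Arrows}
Let~$K$ and~$L$ be \cn\ lattices with countably based differences, of size at most~$\aleph_1$.
Every closed $\gf\colon K\to L$ with countable range is isomorphic to $\Idc f$ for some \lhom~$f$.
The assumption on the range cannot be omitted.
\end{corollary}

\begin{proof}
As in the proof of \cite[Corollary~8.5]{PW}, write~$K$ and~$L$ as increasing unions of countable closed sublattices~$K_\ga$ and~$L_\ga$, for $\ga<\go_1$, with $\gf(K)\subseteq L_0$.
Apply Theorem~\ref{T:Main} to the chain formed by~$\set{0}$, the~$K_\ga$, and the~$L_\ga$, in that order.
Then take colimits.

For the counterexample we apply to Lemma~\ref{L:Cospan} a simple instance of the condensates of Gillibert and Wehrung~\cite{Larder}.
Let~$K$ consist of the finitely supported families in~$S^{\go_1}$.
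Let~$L$ consist of all $(a,(x_\xi))\in S\times(S')^{\go_1}$ with $x_\xi=\gf_1(a)$ for all but finitely many~$\xi$.
Both lattices have models, obtained by the same constructions from a lifting of~$\gf_1$.
The embedding $\gf\colon(y_\xi)\mapsto(0,(\gf_2(y_\xi)))$ is closed, as is seen coordinatewise.

Suppose that $f\colon G\to H$ lies over~$\gf$.
Take a countable $\ell$-subgroup~$H_0$ of~$H$ containing a generator of $(a,(\gf_1(a))_\xi)$ for each $a\in S$.
There is an index~$\xi$ that is not exceptional for any~$[z]$ with $z\in H_0$.
The $\xi$th projection $\rho\colon L\to S'$ is closed.
In the model $H/\rho$ of~$S'$, the images of~$H_0$ and~$G$ are models of~$\gf_1(S)$ and~$\gf_2(S)$, contradicting Lemma~\ref{L:Cospan}.
\end{proof}

Let~$P_\kappa$ be the forest obtained by placing~$\kappa$ pairwise incomparable elements above~$\go_1$.
Recall that $\covM$ is the least number of meager sets covering~$\RR$.
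In a nonempty Polish space, fewer than $\covM$ dense open sets always have a common point (cf.~\cite{BJ}).

\begin{theorem}\label{T:Indep}\hfill
\begin{enumerate}[\upshape(1)]
\item The forest~$P_\kappa$ is not liftable for $\kappa=2^{\aleph_1}$.
\item Every forest of cardinality less than $\covM$ is liftable.
\end{enumerate}
Hence, if $\mathsf{ZFC}$ is consistent, it does not decide whether~$P_{\aleph_2}$ is liftable.
\end{theorem}

\begin{proof}
\emph{Ad}~(1).
Set $L_\ga\eqdef\Idc A_\ga$, with the natural embeddings.
Index the maximal elements by the points $p\in[0,1]^{\go_1}$, and set $L_p\eqdef J$.
Evaluation at $p\res\ga$ induces a closed map $L_\ga\to\Idc\RR=\two$, which we compose with $\two\to J$.

Suppose that this diagram has a lifting $(G_s)$.
View the~$G_\ga$ as an increasing sequence and fix $u>0$ in~$G_0$.
For $p\in[0,1]^\ga$ there is a unique $h_p\colon G_\ga\to\RR$ over the evaluation at~$p$ with $h_p(u)=1$.
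These maps are compatible with restriction.
For $y\in G_\ga$, the set $\setm{p}{h_p(y)>0}$ is the set where a nonnegative generator of~$[y]$ in~$A_\ga$ is positive, so it is open.
Applying this to the integer combinations of~$y$ and~$u$, we see that $p\mapsto h_p(y)$ is continuous.

Choose $y_\ga\in G_{\ga+1}^+$ with $[y_\ga]=[x_\ga]$.
For fixed $p\res\ga$, the number $h_{p\res(\ga+1)}(y_\ga)$ is a continuous function of~$p(\ga)$ that vanishes exactly at~$0$.
So we can choose $p\in[0,1]^{\go_1}$ recursively, making all these numbers distinct.
The images of the~$G_\ga$ in~$G_p$ then form an uncountable subgroup of~$\RR$ generating the top of~$J$.
This contradicts Lemma~\ref{L:Count}.

\emph{Ad}~(2).
Take $\kk=\QQ$.
Let~$G$ be a countable model of a closed sublattice~$K$ of a countable \cn\ lattice~$L$.
Let $\rho_i\colon L\to M_i$ be fewer than $\covM$ closed maps, with $\rho_i(K)=M_i$.
We claim that~$L$ has a countable model $H\supseteq G$ such that~$G$ maps onto every $H/\rho_i$.

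Set $V\eqdef G\oplus\QQ^{(\go)}$.
The sign maps $\mu\colon V\to L$ with $\mu(w)=[w]$ on~$G$ form a nonempty closed subspace of~$L^V$, where~$L$ is discrete.
Let $H'\supseteq G$ be any model of~$L$.
By Lemma~\ref{L:Real}(1), every nonempty open set contains a map $v\mapsto[\gs(v)]$, where $\gs\colon V\to H'$ is linear, fixes~$G$, and takes a prescribed value at some variable.
Hence each of the following open conditions is dense: a given instance of~\eqref{Eq:C} holds; a given $e\in L$ lies in the range of~$\mu$; for given~$i$ and~$v$, some $w\in G$ satisfies $\rho_i\mu(\pm(v-w))=0$.
For the last one, take~$H'$ from Theorem~\ref{T:Quot} with $F\eqdef G/(\rho_i\res K)$.
If~$\mu$ meets all these conditions, then $H\eqdef E(\mu)$ proves the claim.

Now lift a forest-indexed diagram by recursion on the height, with the notation of Section~\ref{S:Main} and reading empty unions as~$\set{0}$.
We require that, for all $t\geq r$,
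\[
\bigcup\nolimits_{s<r}L_{s,t}=L_{r,t}\ \Longrightarrow\ \bigcup\nolimits_{s<r}E_s^t=E_r^t\,.
\]
The claim provides~$E_r$ as long as $G\eqdef\bigcup_{s<r}E_s^r$ is countable.
This is clear if $\setm{s}{s<r}$ has countable cofinality.
Otherwise~$L_{s,r}$ is constant for $s_0\leq s<r$, for some~$s_0$.
Then our requirement gives $E_s^r=E_{s_0}^r$ for all such~$s$, by induction.

Finally, (1) applies to~$P_{\aleph_2}$ under the Generalized Continuum Hypothesis, and~(2) applies under Martin's Axiom with $2^{\aleph_0}>\aleph_2$.
\end{proof}

\section{Uncountable groups and uncountable scalars}\label{S:Unc}

\begin{theorem}\label{T:WhichG}
The following are equivalent, for any \lgrp~$G$:
\begin{enumerate}[\upshape(i)]
\item every closed homomorphism from $\Idc G$ to a countable \cn\ lattice lifts;
\item every quotient of~$G$ with countably many principal \lidl s is countable.
\end{enumerate}
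\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i).
Given~$\gf$, apply Theorem~\ref{T:PW} to $\QQ\otimes(G/\gf)$.

(i)$\Rightarrow$(ii).
Property~(i) passes to quotients and to divisible hulls.
So it suffices to refute it for an uncountable $\QQ$-vector lattice~$G$ with $\Idc G$ countable.
Some interval $[0,u]$ of~$G$ is uncountable.
Take a countable vector sublattice~$G_0$ containing~$u$ and a generator of every principal ideal.
Let~$A$ be obtained by freely adjoining to~$G_0$ an element~$x$ with $0\leq x\leq u$.
It retracts onto~$G_0$, so $G_0\subseteq A$.

Suppose that the closed embedding $\Idc G=\Idc G_0\to\Idc A$ lifts.
Then $\Idc A$ has a divisible model $H\supseteq G$.
By Lemma~\ref{L:Real}(1), with $W=G_0$ and $V=A$, there is $y\in H$ with $[y]=[x]$ and $[u-y]=[u-x]$.
There are distinct $z,z'\in[0,u]$ such that
\[
b\eqdef[y-z]=[y-z']\quad\text{and}\quad c\eqdef[z-y]=[z'-y]\,.
\]
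Then $b\leq[x]$, $c\leq[u-x]$, $b\wedge c=0$, and $[\,|z-z'|\,]\leq b\vee c$.
Pick $g>0$ in~$G_0$ generating $[\,|z-z'|\,]$.
In~$A$ we can write $g=h+h'$, with $h\wedge h'=0$, $[h]\leq[x]$, and $[h']\leq[u-x]$.

Let~$\Gamma$ be a totally ordered quotient of~$G_0$ in which $\bar g>0$.
Substituting elements of $[0,\bar u]\subseteq\Gamma$ for~$x$ turns~$h$ into a function with values in $\set{0,\bar g}$, with $h(0)=0$ and $h(\bar u)=\bar g$.
But $[0,\bar u]$ is a union of finitely many consecutive closed intervals on which~$h$ is affine.
The function~$h$ must be constant on each of them, thus constant, a contradiction.
\end{proof}

In the next lemma, neither~$\kk$ nor~$E$ is assumed to be countable.

\begin{lemma}\label{L:Red}
Suppose that~$\kk$ has a cofinal sequence $1=\gl_0\leq\gl_1\leq\cdots$.
Let~$L$ be a countable lattice with the reduction property, let~$E$ be a model of a closed sublattice~$K$ of~$L$, and let $d\in L$.
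Then~$E$ embeds, over the inclusion, into a model of a closed sublattice of~$L$ containing $K\cup\set{d}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Emu}, it suffices to extend $z\mapsto[z]$ to a closed sign map~$\mu$ on $V\eqdef E\oplus\kk x$ with $\mu(x)=d$.

For $e\in L$, let~$e^*$ be the compact open set of all prime ideals~$\fp$ of~$L$ with $e\notin\fp$.
Write $a\leq_\fp b$ if $a\leq b\vee e$ for some $e\in\fp$.
By reduction, this preorder is total; let $\equiv_\fp$ and~$<_\fp$ be its symmetric and strict parts.
Since~$K$ is closed, for $g,h\in E^+$ we have
\begin{equation}\label{Eq:Classes}
[g]\leq_\fp[h]\quad\text{iff}\quad g_\fp\leq\gl h_\fp\text{ for some }\gl>0\,.
\end{equation}
A \emph{component} of~$d$ is a complemented element of $[0,d]$.
Call $\fp\in d^*$ \emph{old} if $d\equiv_\fp k$ for some $k\in K$, and \emph{new} otherwise.

\emph{Step 1: covering the old primes.}
Suppose that $\fp\in d^*$ and $d\vee e=k\vee e$, with $k\in K$ and $e\in\fp$.
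Reduce $(d\wedge k,e)$ to a pair $(w,e')$.
Then~$w$ is a component of~$d$, $\fp\in w^*$, and $d\equiv_\fq k$ for all $\fq\in w^*$.
Hence the set of old primes is the union of the~$w_n^*$, for pairwise disjoint components~$w_n$ ($n<\go$, possibly zero), and there are $h_n\in E^+$ with $[h_n]\equiv_\fp d$ on~$w_n^*$.

\emph{Step 2: the values of~$x$.}
Write $K=\setm{[g_i]}{i<\go}$ with $g_i\geq0$, and reduce $(d,[g_i])$ to a pair $(a_i,b_i)$.
Then~$a_i$ is a component of~$d$, with complement $d\wedge b_i$.
We have $[g_i]\leq_\fp d$ on~$a_i^*$ and $d\leq_\fp[g_i]$ on~$b_i^*$, and these inequalities are strict at new primes.
By~\eqref{Eq:Classes}, the compact set $(a_i\wedge b_j\wedge[\gl^2g_i-g_j])^*$ contains no new prime, so it meets only finitely many~$w_n^*$.
Thus there are integers $m(n)\to\infty$ such that, with $\nu_n\eqdef\gl_{m(n)}$,
\[
\nu_n^2(g_i)_\fp\leq(g_j)_\fp\quad\text{whenever }i,j<m(n)\text{ and }\fp\in(w_n\wedge a_i\wedge b_j)^*\,.
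\]
The~$a_i$ with $i<m(n)$ cut~$w_n$ into finitely many nonzero components, its \emph{cells}.
For such a cell~$w$, with $i,j$ ranging below~$m(n)$, set
\[
x^w\eqdef\Bigl(h_n\vee\bigvee\nolimits_{w\leq a_i}\nu_ng_i\Bigr)\wedge\bigwedge\nolimits_{w\leq b_j}\nu_n^{-1}g_j\in E^+\,.
\]
At each $\fp\in w^*$ we have $[x^w]\equiv_\fp d$, and~$x^w_\fp$ lies between the displayed lower and upper bounds.

Extend each map $E\to E_\fp$ linearly to~$V$ as follows.
If $d\in\fp$, set $x_\fp\eqdef0$.
If $\fp\in w^*$ for a cell~$w$, set $x_\fp\eqdef x^w_\fp$.
If~$\fp$ is new, adjoin to~$E_\fp$ a positive element~$x_\fp$, infinitely larger than~$g_\fp$ when $[g]<_\fp d$ and infinitely smaller when $d<_\fp[g]$, for $g\in E^+$.
Setting $[x]\eqdef d$, the equivalence~\eqref{Eq:Classes} now holds for all $g,h\in E^+\cup\set{x}$.

\emph{Step 3: the sign map.}
We show that each set $U\eqdef\setm{\fp}{v_\fp>0}$ has the form~$\mu(v)^*$.
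We may assume that $v=\pm x+z$ with $z\in E$.
Pick~$i$ with $[\,|z|\,]=[g_i]$.
There is~$N$ such that, for $n\geq N$, we have $|z_\fp|<x_\fp$ on $(w_n\wedge a_i)^*$ and $x_\fp<|z_\fp|$ on $(w_n\wedge b_i)^*$.
The same inequalities hold at the new primes of~$a_i^*$ and of~$b_i^*$, respectively.
So~$d$ splits into finitely many components, namely the cells of the~$w_n$ with $n<N$ and two more, on each of which~$v_\fp$ has either a constant sign or the sign of a fixed element of~$E$.
Hence $U=e^*\cup([z]^*\setminus d^*)$ for some $e\leq d$.

If $\fp\in[z]^*\setminus d^*$ and $\fq\subseteq\fp$ is prime, then $d<_\fq[z]$, so $v_\fq>0$.
Thus~$U$ is a constructible subset of the spectral space $(d\vee[z])^*$ that is closed under generization.
It is therefore compact open (cf. Hochster~\cite{Hoch}).
The resulting map~$\mu$ is a sign map, it extends $z\mapsto[z]$, and $\mu(x)=d$.

\emph{Step 4: closedness.}
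Suppose that~\eqref{Eq:C} fails for $a,b,e$.
The elements $\mu(a-\gl b)\vee\mu(-b)$ decrease as~$\gl$ grows, so some prime~$\fp$ contains $\mu(-b)\vee e$ and none of them.
Then $b_\fp\geq0$, $a_\fp>\gl b_\fp$ for all $\gl>0$, and $\mu(a)\leq_\fp\mu(b)$.
Now every $v_\fp\geq0$ has the same Archimedean class (over~$\kk$) as some~$g_\fp$ with $g\in E^+\cup\set{x}$, and then $\mu(v)\equiv_\fp\mu(g)$.
So~\eqref{Eq:Classes} gives $a_\fp\leq\gl b_\fp$ for some~$\gl$, a contradiction.
\end{proof}

\begin{theorem}\label{T:WhichL}
The following are equivalent, for any countable lattice~$L$:
\begin{enumerate}[\upshape(i)]
\item $L$ has the reduction property;
\item for every \lgrp~$G$, every closed homomorphism $\Idc G\to L$ lifts;
\item for every real vector lattice~$E$, every closed homomorphism $\Idc E\to L$ lifts to a homomorphism of real vector lattices;
\item $L\cong\Idc E$ for some real vector lattice~$E$.
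\end{enumerate}
\end{theorem}

\begin{proof}
Assume~(i), and let $\gf\colon\Idc E\to L$ be closed, with $\kk\in\set{\QQ,\RR}$.
Start from $E/\gf$, apply Lemma~\ref{L:Red} to each element of~$L$ in turn, and take the union.
This gives~(ii) and~(iii).
Taking $E=\set{0}$ gives (iii)$\Rightarrow$(iv).

Let $b\vee c\neq0$ in~$L$.
Under~(iv), a real model of~$L$ contains a copy of~$\RR$ generating $b\vee c$.
Under~(ii), we get such a model by lifting the closed map $\Idc\RR=\two\to L$, $1\mapsto b\vee c$.
In both cases $(b,c)$ reduces, by Lemma~\ref{L:Count}.
\end{proof}

\begin{corollary}\label{C:Riesz}
Let~$L$ be a lattice of size at most~$\aleph_1$.
If~$L$ has the reduction property and countably based differences, then $L\cong\Idc E$ for some real vector lattice~$E$.
The converse holds whenever $\card L<2^{\aleph_0}$.
\end{corollary}

\begin{proof}
Write~$L$ as an increasing union of countable closed sublattices~$L_\ga$, for $\ga<\go_1$, each with the reduction property.
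At stage~$\ga$, use Theorem~\ref{T:WhichL}(iii) to extend the union of the earlier models to a model of~$L_\ga$.
The converse follows from Lemma~\ref{L:Count}.
\end{proof}

\section{The lattice of open intervals of a chain}\label{S:OT}

For a chain~$T$, let~$\mathcal{O}(T)$ be the lattice of subsets of~$T$ generated by the open rays.
Problem~9.3 of~\cite{PW} asks whether~$\mathcal{O}(T)$ is isomorphic to some $\Idc G$ whenever it has countably based differences.
By~\cite{PW}, this is so if $\card T\leq\aleph_1$.
The method of Theorem~\ref{T:Indep}(1) settles the general case.

\begin{theorem}\label{T:OT}
There is a chain~$T$ such that~$\mathcal{O}(T)$ has countably based differences but is not isomorphic to $\Idc G$ for any \lgrp~$G$.
\end{theorem}

\begin{proof}
A \emph{gap} of a chain is a partition into nonempty sets $Y<Z$, where~$Y$ has no largest and~$Z$ no least element.
Set $T_0\eqdef\QQ$.
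Form~$T_{\ga+1}$ by inserting a copy of~$\QQ$ into every gap of~$T_\ga$, take unions at limits, and set $T\eqdef T_{\go_2}$.
Call~$T_0$ and the inserted copies \emph{blocks}.
The \emph{hull} of a block is its convex hull in~$T$.
All points of the hull outside the block are born later than the block.
We need four properties.

(a) \emph{If~$t$ lies in a block~$Q$, then the open intervals around~$t$ with ends in~$Q$ form a neighborhood base at~$t$.}
Indeed, every later point is separated from~$t$ by a point born before it.
It follows that~$T$ is dense without endpoints.
It also follows that~$\mathcal{O}(T)$ has countably based differences: enlarge a set difference by basic neighborhoods of the finitely many endpoints that it contains.
Finally, every nontrivial interval contains an irrational cut of some block, and therefore contains a block.

(b) \emph{If $Y<Z$ are nonempty subsets of~$T_\gamma$, with $\gamma<\go_2$, then either $Y\leq t\leq Z$ for some $t\in T_\gamma$, or a block lies between~$Y$ and~$Z$.}
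Indeed, if there is no such~$t$, then~$Y$ and~$Z$ determine a gap of~$T_\gamma$.

(c) \emph{Let $(Q_\xi)_{\xi<\delta}$, with $\delta\leq\go_1$ a limit ordinal, be blocks with decreasing hulls, each~$Q_{\xi+1}$ lying between two points $y_\xi<z_\xi$ of~$Q_\xi$.
Then some block lies in all the hulls.}
Indeed, the birth stages increase to a limit $\gamma<\go_2$, and no point of~$T_\gamma$ lies in all the hulls.
Apply~(b) to the~$y_\xi$ and the~$z_\xi$.

(d) \emph{Every countable $B\subseteq T$ has countable closure.}
If a point of a block~$Q$ is an accumulation point of~$B$, then by~(a) there are $b<b'$ in~$B$, within the hull of~$Q$, with a point of~$Q$ between them.
The pair $(b,b')$ determines~$Q$, as the block containing the earliest born points of $[b,b']$.
So only countably many blocks contain accumulation points of~$B$.

Suppose that an \lgrp~$G$ is a model of~$\mathcal{O}(T)$, and pick $u\geq0$ with $[u]=T$.
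For $t\in T$, the map $\mathcal{O}(T)\to\two$ that tests membership of~$t$ is closed, because $T\setminus\set{t}\in\mathcal{O}(T)$.
So there is an \lhom\ $x\mapsto\hat x$ from~$G$ to~$\RR^T$ with $\hat u=1$ and $[x]=\setm{t}{\hat x(t)>0}$.
The sets $\set{\hat x>q}$ and $\set{\hat x<q}$, for $q\in\QQ$, belong to~$\mathcal{O}(T)$, so~$\hat x$ is continuous.
Let~$B(x)$ be the closure of the set of their endpoints.
By~(d) it is countable, and~$\hat x$ is locally constant outside~$B(x)$.

If $t<t'$ and $\hat x(t)<\theta<\hat x(t')$, then~$\hat x$ takes the value~$\theta$ between~$t$ and~$t'$.
To see this, take rationals $q_n\nearrow\theta$ and $q'_n\searrow\theta$, strictly monotonically, in the interval $(\hat x(t),\hat x(t'))$.
Starting from $[t,t']$, define nested intervals $[y_n,z_n]$.
Here~$z_n$ is the first point of the previous interval where $\hat x\geq q'_n$, and~$y_n$ is the last point before~$z_n$ where $\hat x\leq q_n$.
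Then $q_n\leq\hat x\leq q'_n$ on $[y_n,z_n]$, and by~(b) these intervals have a common point.

We now construct blocks~$Q_\ga$, elements $x_\ga\in G^+$, and distinct reals $\theta_\ga>0$, for $\ga<\go_1$.
Start with $Q_0\eqdef T_0$ and use~(c) at limits.
Given~$Q_\ga$, pick $t<t'$ in it, and $x_\ga\geq0$ with $[x_\ga]=\setm{s}{s>t}$.
Choose $\theta_\ga\in(0,\hat x_\ga(t'))$ outside $\hat x_\ga(B(x_\ga))$ and different from the earlier ones.
Then $\hat x_\ga=\theta_\ga$ on a nontrivial subinterval of $(t,t')$.
Let~$Q_{\ga+1}$ be a block inside that subinterval.

By~(c), there are $t<t'$ such that $\hat x_\ga=\theta_\ga$ on $[t,t']$ for all $\ga<\go_1$.
Take $x\geq0$ with $[x]=\setm{s}{s>t}$.
Replacing~$x$ by a multiple, we have $\theta_\ga<\hat x(t')$ for uncountably many~$\ga$.
For each such~$\ga$, the set
\[
\setm{s\in[t,t']}{\hat x(s)>\theta_\ga}=[x-x_\ga]\cap[t,t']
\]
has an infimum~$s_\ga$ in~$T$.
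By continuity $\hat x(s_\ga)=\theta_\ga$, and~$\hat x$ is not constant near~$s_\ga$.
So the~$s_\ga$ are uncountably many points of~$B(x)$, a contradiction.
\end{proof}

\section{Open problems}\label{S:Pbs}

Theorems~\ref{T:WhichG} and~\ref{T:WhichL} each fix one end of the homomorphism and let the other vary.
They do not decide every individual map.

\begin{problem}
Let~$G$ be an uncountable \lgrp\ and let~$L$ be a countable \cn\ lattice without the reduction property.
Which closed embeddings $\Idc G\to L$ lift?
\end{problem}

If the Continuum Hypothesis fails, then Corollary~\ref{C:Riesz} solves the spectrum problem for real vector lattices up to size~$\aleph_1$.

\begin{problem}
Under the Continuum Hypothesis, which lattices of size~$\aleph_1$ are isomorphic to $\Idc E$ for a real vector lattice~$E$?
\end{problem}

By Theorem~\ref{T:Indep}, the cardinal in our last problem lies between $\covM$ and~$2^{\aleph_1}$.

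\begin{problem}
What is the least~$\kappa$ such that~$P_\kappa$ is not liftable?
\end{problem}

\end{document}
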